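\documentclass[a4paper]{amsart}
\usepackage{enumerate,amssymb,amsmath,mathrsfs,hyperref}

\newtheorem*{mainproblem}{Problem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}
\title{On the existence of Dirac structures on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an existence $h$-principle for Dirac structures: on a closed manifold $M$ of dimension at most five, every Lagrangian subbundle of $TM\oplus T^*M$ is homotopic to a Dirac structure. The real-analytic version of this statement is false. On closed oriented three-manifolds we determine exactly which homotopy classes contain an analytic Dirac structure. The remaining classes are realized smoothly by means of a surface diffeomorphism which preserves a Poisson structure and has a wandering symplectic leaf. In all dimensions, we show that involutivity imposes no vanishing on the rational characteristic classes of a Lagrangian subbundle.
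\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Dirac structure} on a manifold $M$ is an involutive Lagrangian subbundle
\[L\subset \TT M:=TM\oplus T^*M.\]
Courant \cite{Courant} observed that Lagrangian subbundles correspond to orthogonal automorphisms of $TM$. They therefore carry topological information, and already a closed oriented three-manifold has infinitely many homotopy classes of them. The basic examples see few of these classes: the graph of a two-form is homotopic to $TM$, and the graph of a bivector is homotopic to $T^*M$. So the existence question in Dirac geometry is the following.

\begin{mainproblem}
Which homotopy classes of Lagrangian subbundles of $\TT M$ contain a Dirac structure?
\end{mainproblem}

By the existence theorem for self-dual pairs of Frejlich and M\u{a}rcu\c{t} \cite{FM}, this amounts to asking which classes contain the push-forward of a closed two-form along a surjective submersion.

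For foliations, the corresponding question was treated by Haefliger \cite{Haefliger70} on open manifolds, and by Wood \cite{Wood} and Thurston \cite{Thurston74,Thurston76} on closed ones. Fernandes and Frejlich \cite{FF} treated regular Poisson structures on open manifolds. The closest work on Dirac structures is that of Scott \cite{Scott}, who studied them in dimensions two and three. On surfaces involutivity is automatic, and he described the path components of the space of even Dirac structures. Involutivity becomes a condition in dimension three. We prove:

\begin{maintheorem}
On a closed manifold of dimension at most five, every Lagrangian subbundle of $\TT M$ is homotopic to a Dirac structure.
\end{maintheorem}

No orientability is assumed, and the result also holds for Dirac structures twisted by any given closed three-form. We do not settle the Problem in dimensions six and higher, where we only prove the rational statement in Theorem \ref{thm:rational}.

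The paper is arranged as follows.
\vspace*{0.2cm}

\noindent\underline{Section \ref{sec:conventions}} collects linear algebra and standard facts. Its items are cited by the symbol \S. Lagrangian subbundles are \emph{even} or \emph{odd}, according to the parity of $\dim(L\cap TM)$.
\vspace*{0.2cm}

\noindent\underline{Section \ref{sec:even}} deduces the even case from a theorem of Haefliger.
\vspace*{0.2cm}

\noindent\underline{Section \ref{sec:model}} localizes the odd case near a submanifold of codimension three, and builds a Dirac structure around that submanifold. What is left is to make this structure trivial outside a compact set.
\vspace*{0.2cm}

\noindent\underline{Section \ref{sec:absorbing}} gives two dynamical ways of doing so. The first, for dimension five, is a version of Wilson's plug \cite{Wilson}. The second, for dimension three, makes a symplectic disc wander along a cycle of parabolic saddles while its Poisson structure decays exponentially.
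\vspace*{0.2cm}

\noindent\underline{Section \ref{sec:proof}} proves the Main Theorem.
\vspace*{0.2cm}

\noindent\underline{Section \ref{sec:analytic}} shows that no analytic construction could prove it. On a closed, connected, oriented three-manifold, the \emph{degree} of an odd $L$ is the signed number of points $x$ with $L_x=T_xM$, for a generic representative.

\begin{theorem}[Analytic Dirac structures]\label{thm:analytic}
Let $M$ be a closed, connected, oriented, real-analytic three-manifold. A Lagrangian subbundle of $\TT M$ is homotopic to a real-analytic Dirac structure if and only if it is even, or it is odd of degree zero.
\end{theorem}

Thus every such $M$ carries infinitely many pairwise non-homotopic Dirac structures which cannot be deformed to analytic ones. This may be compared with Haefliger's theorem that $S^3$ has no analytic foliation of codimension one \cite{Haefliger58}.
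\vspace*{0.2cm}

\noindent\underline{Section \ref{sec:rational}} concerns the classes $\ch_{4j-1}(L)\in H^{4j-1}(M;\Q)$, the components of the odd Chern character of the automorphism of $TM\otimes\mathbb{C}$ defined by $L$. They obey no analogue of Bott's vanishing theorem.

\begin{theorem}[Characteristic classes]\label{thm:rational}
Let $M$ be a closed manifold of any dimension, and let $c_j\in H^{4j-1}(M;\Q)$, $j\geq1$. There are an integer $m>0$ and a Dirac structure $L$ on $M$ such that $\ch_{4j-1}(L)=mc_j$ for all $j$.
\end{theorem}

\noindent\underline{Section \ref{sec:further}} treats the twisted case, records the origin of the ideas used, and explains where the method stops.

\section{Conventions and notation}\label{sec:conventions}

Throughout, $n=\dim M$, and objects are smooth unless stated otherwise. Homotopies of Lagrangian subbundles are taken through Lagrangian subbundles.

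\begin{enumerate}[\S 1. ]
\item A metric identifies Lagrangian subbundles with sections $A$ of $O(TM)$, via
\[L_A:=\{(1+A)v+((1-A)v)^\flat \mid v\in TM\}.\]
Thus $L_1=TM$ and $L_{-1}=T^*M$. The \emph{kernel} of $L_A$ is $L_A\cap TM=\ker(1-A)$. The parity of its dimension is locally constant.

\item Fix a splitting $TM=K\oplus N$. The Lagrangians transverse to $K^*\oplus N$ are the graphs of skew maps $K\oplus N^*\to K^*\oplus N$. They have coordinates
\[(\beta,\gamma,\pi)\in\wedge^2K^*\oplus \mathrm{Hom}(K,N)\oplus\wedge^2N,\]
and their kernel is isomorphic to $\ker\beta$. Hence the Lagrangians with kernel of dimension $r$ form a submanifold $\Lambda_r$ of codimension $r(r-1)/2$, with normal space $\wedge^2K^*$ at a point with kernel $K$. We call $L$ \emph{generic} if it is transverse to all $\Lambda_r$. This can be achieved by a small homotopy.

\item A Lagrangian with kernel $K$ is the same as a bivector on $TM/K$. Scaling this bivector to zero retracts $\Lambda_r$ onto the Grassmannian of the Lagrangians $K\oplus K^\circ$. We call $L$ \emph{split} on an open set if it equals $K\oplus K^\circ$ there, with $\operatorname{rank}K\leq 1$. Split subbundles are Dirac structures.

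\item A bundle automorphism $\Theta$ of $TM$ acts on $\TT M$ by $\Theta\oplus(\Theta^*)^{-1}$, preserving each $\Lambda_r$. Every homotopy of monomorphisms $K\to TM$ over a submanifold is induced by a homotopy of automorphisms which starts at the identity.

\item Let $K\subset TM$ be a subbundle of rank $2$ or $3$, and let $(f,\omega)$ be a nowhere zero section of $\R\oplus\wedge^2K^*$. It defines the Lagrangian subbundle
\[L(K;f,\omega):=\{v+\xi\mid v\in K,\ \ f\xi|_K=\iota_v\omega,\ \ \xi|_K\wedge\omega=0\},\]
which does not change when $(f,\omega)$ is multiplied by a nowhere zero function. \emph{If $K$ is involutive and $\omega/f$ is leafwise closed on $\{f\neq0\}$, then $L(K;f,\omega)$ is a Dirac structure.} Indeed, it is a presymplectic foliation on $\{f\neq0\}$, and it is split on the interior of $\{f=0\}$. So its Courant tensor, a section of $\wedge^3L^*$, vanishes on a dense set. In rank two the closedness is automatic.

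\item If a vector field has finitely many zeros in a connected open set, with total index zero, then they can be removed by a change compactly supported in that set (Hopf). On an oriented three-manifold we apply this to two-forms, by means of a volume form.
\end{enumerate}

\section{Even Lagrangian subbundles}\label{sec:even}

The proof of each case of the Main Theorem ends with the following observation.

\begin{lemma}[Extension]\label{lem:extension}
Let $C\subset V\subset M$, with $C$ closed and $V$ open. Suppose that $L$ is Dirac on $V$, is split on $V\setminus C$, and has kernel of dimension at most one on $M\setminus C$. Then $L$ is homotopic to a Dirac structure.
\end{lemma}
\begin{proof}
By parity, the kernel has locally constant rank on $M\setminus C$. Apply there the retraction of \S3. It is stationary on $V\setminus C$, so it extends over $C$ as a constant homotopy.
\end{proof}

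\begin{proposition}\label{prop:even}
Let $n\geq3$, and let $L$ be even. Suppose that its kernel has dimension at most two, and vanishes outside a compact set. Then $L$ is homotopic to a Dirac structure. If $L=T^*M$ outside a compact set, the homotopy can be chosen with compact support.
\end{proposition}
\begin{proof}
After a small, compactly supported homotopy, $L$ is generic. Its kernel is then nonzero exactly along a closed hypersurface $Z$. Extend the kernel to a plane field $K$ on an open tubular neighborhood $V$ of $Z$. In the coordinates of \S2, deform $\gamma$ and $\pi$ to zero near $Z$. After shrinking $V$, we have $L=L(K;1,\beta)$ on $V$, where $\beta$ vanishes exactly on $Z$.

By \cite{Haefliger70}, on an open manifold with the homotopy type of a complex of dimension at most $q+1$, every plane field of codimension $q$ is homotopic to an involutive one. This applies to $V$ and $K$, with $q=n-2$. Cover this homotopy by automorphisms (\S4), cut them off inside $V$, and let them act on $L$. Shrinking $V$ again, we may assume that $K$ is involutive.

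Choose a function $f$ on $V$ which equals $1$ near $Z$ and outside a compact set, and which vanishes near the boundary of a smaller tube $V'$. Since $\beta\neq0$ off $Z$, the family $L(K;1-t+tf,\beta)$ is a homotopy. Its end is Dirac on $V$ by \S5. Apply Lemma \ref{lem:extension} to $V'$ and $C=V'\cap\operatorname{supp}f$.
\end{proof}

\section{Odd Lagrangian subbundles and their local model}\label{sec:model}

In this section $M$ is closed, $3\leq n\leq5$, and $L$ is odd and generic. By \S2, the kernel of $L$ is a line outside a closed submanifold $S$ of codimension three, the \emph{singular locus}. Along $S$ the kernel is a bundle $K$ of rank three.

\subsection*{The datum along the singular locus}
The \emph{datum} of $L$ consists of $K$, the inclusion $i:K\to TM|_S$, and the isomorphism
\[j:NS\longrightarrow\wedge^2K^*\]
given by the normal derivative of the coordinate $\beta$. Two data over $S$ are \emph{equivalent} if, after an isomorphism of the bundles $K$, the monomorphisms $i$ are homotopic and the isomorphisms $j$ are homotopic.

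\begin{lemma}[Matching]\label{lem:matching}
Let $L'$ be an odd generic Lagrangian subbundle defined near $S$, with singular locus $S$ and with datum equivalent to that of $L$. Then $L$ is homotopic, without changing its singular locus, to a subbundle which equals $L'$ near $S$.
\end{lemma}
\begin{proof}
By \S4, we may assume that $i=i'$. Near $S$, both subbundles then lie in one chart of \S2. Acting on $\beta$ by a homotopy of automorphisms of $\wedge^2K^*$, we may also assume that $j=j'$. Now $\beta-\beta'$ vanishes to second order along $S$. Hence, in a thin tube around $S$, every pointwise convex combination of $\beta$ and $\beta'$ vanishes only on $S$. Interpolate between the coordinates of $L$ and $L'$, using a cut-off function supported in this tube.
\end{proof}

Since $\dim S\leq2$, the bundle $K$ has a nowhere zero section. So $K=E\oplus\R\partial_\tau$ for a Euclidean plane bundle $E$. Let $Y\to S$ be the line bundle $\wedge^2E^*$, and consider the isomorphism
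\[j_0:E\oplus Y\longrightarrow\wedge^2K^*,\qquad j_0(e,u)=e^\flat\wedge\dd\tau+u.\]
We identify $NS$ with $E\oplus Y$ so that $j=j_0$. A tubular neighborhood $T$ of $S$ is then the total space of the pullback of $E$ to the $(n-2)$-manifold $Y$, and
\[TM|_S=E\oplus TY|_S.\]
A nowhere zero section $X$ of $TY|_S$ gives a monomorphism
\[i_X:K\longrightarrow TM|_S,\qquad i_X(e+s\partial_\tau)=e+sX.\]

\begin{lemma}\label{lem:datum}
The monomorphism $i$ is homotopic to $i_X$ for some $X$.
\end{lemma}
\begin{proof}
The Stiefel manifold of $2$-frames in $\R^n$ is $(n-3)$-connected, and $\dim S=n-3$. Therefore any two monomorphisms $E\to TM|_S$ are homotopic, and by \S4 we may assume that $i|_E$ is the inclusion. Let $X$ be the component of $i(\partial_\tau)$ in $TY|_S$, and deform the other component to zero.
\end{proof}

\subsection*{A Poisson disc}
Let $(R,\varphi)$ be polar coordinates in the $(x,y)$-plane, and let $D_r$ be the closed disc of radius $r$. Fix a function $\rho:[0,1)\to[0,\infty)$, with $\rho'>0$ on $(0,1)$, such that
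\[\rho=R^2/2\ \text{ near }0,\qquad \rho=e^{1/(1-R)}\ \text{ near }1.\]
For $R<1$ put
\[p:=R/\rho',\qquad q:=\rho/(R\rho').\]
Near the origin, $p=1$ and $q=1/2$. Near $R=1$, the function $p$ is flat and $q=(1-R)^2/R$. Extend $p$ by zero, and extend $q$ to a smooth radial function supported in the interior of $D_2$. The Poisson structure
\[\pi_0:=p\,\partial_x\wedge\partial_y\]
has the open unit disc as a symplectic leaf, with area form $\dd\rho\wedge\dd\varphi$. On this leaf $qR\,\partial_R=\rho\,\partial_\rho$. Hence the flow $\Psi$ of $qR\,\partial_R$ at time $-1$ satisfies
\begin{equation}\label{eq:liouville}
\Psi(D_2)=D_2,\qquad \Psi_*\pi_0=e^{-1}\pi_0.
\end{equation}
The map $\Psi$ is radial, and it is a homothety near the origin.

\subsection*{The model}
Consider the following data on a manifold $Y'$:
\begin{itemize}
\item a Euclidean plane bundle $E$ with a metric connection;
\item a section $a$ of $\wedge^2E^*$, transverse to zero, with zero set $S$;
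\item a nowhere zero vector field $X$;
\item functions $\chi\geq0$ and $g$, with $X(\chi)=g\chi$ and $\chi|_S>0$.
\end{itemize}
The preimages of the orbits of $X$ foliate the total space of $E$. Let $\mathcal K$ be the tangent bundle of this foliation. The flow time $\tau$ and a parallel orthonormal frame give coordinates $(x,y,\tau)$ on the leaves, in which $a$ is a function of $\tau$. Set
\begin{equation}\label{eq:model}
f:=\chi p,\qquad \omega:=R\,\dd R\wedge(a\,\dd\varphi+\dd\tau)+q\,(\dot a-ga)\,\dd\tau\wedge R^2\dd\varphi.
\end{equation}
Here $\dot a$ is the covariant derivative along $X$. Both $a$ and $\dd\varphi$ change sign with the orientation of the frame, so $\omega$ is a well-defined smooth section of $\wedge^2\mathcal K^*$.

\begin{proposition}[Local model]\label{prop:model}
$L(\mathcal K;f,\omega)$ is an odd generic Dirac structure on the total space of $E$. It is split outside the support of $f$. Its singular locus is $S$, and its datum is equivalent to $(E\oplus\R\partial_\tau,i_X,j_0)$.
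\end{proposition}
\begin{proof}
The coefficient of $\dd R\wedge\dd\tau$ in $\omega$ is $R$, and $\omega=a\,\dd x\wedge\dd y$ at $R=0$. Thus $\omega$ vanishes exactly on $S$, where $f>0$. On $\{f\neq0\}$ we have, along the leaves,
\[\omega/f=\dd\big(\chi^{-1}\rho\,(a\,\dd\varphi+\dd\tau)\big).\]
So \S5 gives a Dirac structure, whose kernel is a line off $S$. Near $S$,
\[\omega=a\,\dd x\wedge\dd y+\big((x+cy)\,\dd x+(y-cx)\,\dd y\big)\wedge\dd\tau,\qquad c:=(\dot a-ga)/2.\]
The normal derivative of $\omega/f$ is therefore an isomorphism. Deforming $c$ to $0$ and $f|_S$ to $1$ joins it to $j_0$ through isomorphisms.
\end{proof}

To use Lemma \ref{lem:extension}, we need $f$ to have compact support. This is the main difficulty: the zero set of $\chi$ is invariant under the flow, so $\chi$ cannot simply be cut off.

\section{Absorbing a transverse Poisson structure}\label{sec:absorbing}

Where the kernel of a Dirac structure is a line field, the structure is locally the pullback of a Poisson structure on the space of orbits \cite[Proposition 1]{FM}. A nonzero transverse Poisson structure can thus die out only in infinite time, as the orbits approach an invariant set. We give two ways of making this happen smoothly.

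\subsection*{Plugs}

\begin{proposition}\label{prop:plug}
Let $N$ be a closed surface. For some $b>0$ there are, on $N\times[0,b]$, a nowhere zero vector field $X$ and functions $\chi\geq0$ and $g$, such that $X(\chi)=g\chi$ and
\begin{enumerate}[i)]
\item $X=\partial_z$ and $g=0$ near the boundary, where $z$ is the coordinate on $[0,b]$;
\item $\chi=1$ near $N\times\{0\}$, and $\chi=0$ near $N\times\{b\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
On $P=S^1\times[-2,2]\times[-2,2]$, with coordinates $(\theta,r,z)$, let
\[X=h(r,z)\,\partial_z+k(r,z)\,\partial_\theta,\qquad g=-\ell(r,z).\]
Choose $h\geq0$ even in $z$, equal to $1$ near $\partial P$, and with zero set $\{|r|\leq1,\ |z|=1\}$. Choose $k$ odd in $z$, zero near $\partial P$, and nonzero on $\{h=0\}$. Choose $\ell\geq0$ equal to zero near $\partial P$ and to $1$ near $\{h=0\}$.

Put $\mu(r,z):=\min_{w\leq z}h(r,w)$. The orbits which enter at $z=-2$ sweep out the open set $\{\mu>0\}$. Given a smooth function $\chi_0(\theta,r)\geq0$, define on this set
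\[\chi:=\chi_0(\theta-I_k,r)\,e^{-I_\ell},\qquad I_u(r,z):=\int_{-2}^z\frac{u(r,w)}{h(r,w)}\,\dd w,\]
and put $\chi:=0$ elsewhere. On $\{\mu>0\}$ we have $X(\chi)=g\chi$.

We check that $\chi$ is smooth. Every derivative of $I_k$ or $I_\ell$ is bounded by a constant times a power of $1/\mu$. Suppose that $\mu(r,z)$ is small and is attained at $w_0\leq z$. Since $h$ is smooth and nonnegative, $\sqrt h$ is Lipschitz. So on the interval $[w_0-\sqrt\mu,w_0]$ we have $h\leq C\mu$ and $\ell=1$, and therefore
\[I_\ell\geq C^{-1}\mu^{-1/2}.\]
Thus all derivatives of $\chi$ decay faster than any power of the Lipschitz function $\mu$. It follows that $\chi$ is smooth, and that $X(\chi)=g\chi$ on all of $P$.

Since $k/h$ is odd in $z$, near $z=2$ we have $\chi=m(r)\chi_0(\theta,r)$. Here $m=0$ for $|r|\leq1$, and $m=1$ near $|r|=2$. Choose finitely many embedded annuli $S^1\times[-2,2]\subset N$ whose middle parts $\{|r|\leq1\}$ cover $N$. Insert the corresponding plugs one after another, at disjoint heights, starting with $\chi=1$. After the last plug, $\chi=0$.
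\end{proof}

When $n=3$ the manifold $Y$ is one-dimensional, and there is no room for plugs. The disc itself must then be absorbed.

\subsection*{Elementary maps}
Call a diffeomorphism of $\R^2$ \emph{elementary} if it has one of the forms
\[(\xi,\eta)\mapsto(g(\xi),\,\eta+c(\xi)),\qquad(\xi,\eta)\mapsto(\xi+c(\eta),\,g(\eta)),\]
where $g$ is an increasing diffeomorphism of $\R$ and $c\in C^\infty(\R)$. We call these the first and the second type. Let $\mathscr G$ be the group of finite products of elementary maps. It contains the rotations and the positive homotheties.

\begin{lemma}\label{lem:elementary}
On $D_2$, the map $\Psi$ agrees with an element of $\mathscr G$.
\end{lemma}
\begin{proof}
On $D_2$, the map $\Psi$ is a homothety composed with a map
\[\Psi_\gamma(R,\varphi)=(\gamma(R),\varphi),\qquad\gamma\in\mathscr D:=\mathrm{Diff}_c\big((0,\infty)\big).\]
We show that $\Psi_\gamma\in\mathscr G$ for every $\gamma\in\mathscr D$. Elements of $\mathscr D$ are extended to $\R$ by the identity.

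Call $\gamma$ \emph{reachable} if there is a smooth path $\gamma_s$ in $\mathscr D$ from the identity to $\gamma$, with supports in a fixed compact set, such that
\[(\xi,\eta)\mapsto(\xi,\gamma_{k(\xi)}(\eta))\]
lies in $\mathscr G$ for every smooth $k:\R\to[0,1]$. The reachable elements form a normal subgroup of $\mathscr D$. Let $T_s$ denote translation by $s$. For $\gamma\in\mathscr D$ and small $\epsilon$, the path $\gamma T_{s\epsilon}\gamma^{-1}T_{-s\epsilon}$ shows that the commutator $[\gamma,T_\epsilon]$ is reachable. So the subgroup is nontrivial. The group $\mathscr D$ is simple, by the theorem of Epstein, Mather and Thurston (see \cite[Chapter 2]{Banyaga}). Hence every $\gamma$ is reachable.

Next, on any compact subset of the open first quadrant, the polar chart
\[(\xi,\eta)\mapsto(u,R),\qquad u:=\log(\xi/\eta),\]
agrees with an element of $\mathscr G$. Indeed, it is the composition
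\begin{align*}
(\xi,\eta)&\mapsto(\log\xi,\log\eta)\mapsto(u,\log\eta)\\
&\mapsto\big(u,\log\eta+\tfrac12\log(1+e^{2u})\big)=(u,\log R)\mapsto(u,R).
\end{align*}
The same then holds for every rotated quadrant.

Choose a partition of unity $\kappa_1,\dots,\kappa_m$ on the circle, with supports in arcs shorter than $\pi/2$. Put $k_l:=\kappa_1+\dots+\kappa_l$ and
\[F_l(R,\varphi):=(\gamma_{k_l(\varphi)}(R),\varphi).\]
Then $F_0=\mathrm{id}$ and $F_m=\Psi_\gamma$. The map $F_lF_{l-1}^{-1}$ has compact support in a rotated open quadrant. In the polar chart of that quadrant it reads
\[H(u,R)=\big(u,\ \gamma_{k_l(u)}\gamma_{k_{l-1}(u)}^{-1}(R)\big),\]
which is a compactly supported element of $\mathscr G$. Let $\Theta\in\mathscr G$ agree with the chart near the support of $F_lF_{l-1}^{-1}$. Then $F_lF_{l-1}^{-1}=\Theta^{-1}H\Theta\in\mathscr G$, and so $\Psi_\gamma\in\mathscr G$.
\end{proof}

\subsection*{A wandering Poisson disc}

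\begin{proposition}[Absorption]\label{prop:absorption}
There exist a compactly supported, $1$-periodic, time-dependent vector field $Z_t$ on $\R^2$, with flow $\Phi_t$, a piecewise smooth closed disc $\Delta\subset\R^2$, and an orientation-preserving embedding $\iota:D_2\to\R^2\setminus\Delta$, such that:
\begin{enumerate}[i)]
\item the formula $J(z,t):=(\Phi_t(\iota(z)),\,t\bmod1)$ defines a proper embedding
\[J:D_2\times[0,\infty)\longrightarrow(\R^2\setminus\Delta)\times S^1;\]
\item the bivector $J_*\pi_0$, extended by zero, is smooth on $\R^2\times S^1$ away from the initial disc $J(D_2\times\{0\})$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:elementary}, $\Psi=E_{4k}\circ\dots\circ E_1$ on $D_2$, with elementary maps $E_i$. Inserting identities, we may assume that their types alternate and that $E_1$ has the first type. Conjugate everything by a homothety, so that the disc and all its images under $E_i\circ\dots\circ E_1$ lie in the square $\Omega:=(-\frac14,\frac14)^2$. We keep the same names for the conjugated objects.

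\emph{Step 1: the vector field.} Compactify the $(\xi,\eta)$-plane to the square $Q=[-\frac\pi2,\frac\pi2]^2$, by $\xi=\tan x$ and $\eta=\tan y$. The fields
\[\partial_\xi=\cos^2x\,\partial_x,\qquad\partial_\eta=\cos^2y\,\partial_y\]
are smooth on $Q$.

Write $E_1(\xi,\eta)=(g(\xi),\eta+c(\xi))$, and let $I$ be the projection of the disc to the $\xi$-axis. Both $I$ and $g(I)$ lie in $(-\frac14,\frac14)$. So there are a diffeomorphism $G$ of $\R$ and a function $C$ such that
\begin{align*}
&G(\xi)=\xi-1, && C(\xi)=\operatorname{sign}\xi, &&\text{for }|\xi|\geq\tfrac12,\\
&G(\xi)=g(\xi)-1, && C(\xi)=c(\xi)+1, &&\text{for }\xi\in I.
\end{align*}
Let $s:[0,1]\to[0,1]$ equal $0$ near $0$ and $1$ near $1$. On the region $\{\eta>2\}$ along the top edge of $Q$, let $Z_t$ be the generator of the isotopy
\[(\xi,\eta)\mapsto\big((1-s(t))\xi+s(t)G(\xi),\ \eta+s(t)C(\xi)\big),\]
extended periodically in $t$. Its coefficients depend only on $(\xi,t)$, and
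\[Z_t=s'(t)(-\partial_\xi\pm\partial_\eta)\quad\text{for}\quad\pm\xi\geq2.\]
Hence $Z_t$ is smooth up to the top edge, corners included.

Now pass to the connected $k$-fold cover of $Q\setminus\{|\xi|,|\eta|\leq2\}$. It has $4k$ edges. Number them counterclockwise, starting with a top edge. Along the $i$-th edge repeat the construction, rotated by $(i-1)\pi/2$, with the map $E_i$ and the corresponding image of the disc. A quarter turn takes $-\partial_\xi+\partial_\eta$ to $-\partial_\xi-\partial_\eta$, so consecutive fields agree where they overlap.

Embed this cover in $\R^2$, preserving orientation, as an outer collar of a disc $\Delta$ bounded by the $4k$ edges. Extend $Z_t$ from a neighborhood of the edges to a compactly supported periodic field on $\R^2$.

\emph{Step 2: the orbit of the disc.} Let $N$ be a large integer, and let $\iota$ translate the disc into $(0,N)+\Omega$, near the first edge. We claim that at each integer time the disc lies in a translate of $\Omega$ by a lattice point, which we call its centre.

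In the first step, the centre moves from $(0,N)$ to $(-1,N+1)$, and positions relative to the centre are transformed by $E_1$. Each of the following steps is a translation by $(-1,-1)$, until the centre reaches $(-N-2,0)$. Up to a quarter turn, this is the initial situation at the second edge, with $N$ replaced by $N+2$. The claim follows by induction.

Thus $|\xi|+|\eta|$, evaluated at the centre, increases by $2$ each time the centre leaves an axis, and is constant otherwise. The centres are pairwise distinct and tend to infinity. The discs at integer times are therefore pairwise disjoint and accumulate only on $\partial\Delta$. Since the curves $J(z,\cdot)$ are orbits of $\partial_t+Z_t$, this proves i).

\emph{Step 3: smoothness.} One full circuit of the $4k$ edges transforms relative positions by $\Psi$. Consider the circuit which follows $m$ completed ones. It lasts a time $O(1+m)$, and $|\xi|+|\eta|=O(1+m)$ along it. In the coordinates $(\xi,\eta,t)$, equation (\ref{eq:liouville}) shows that on each unit time interval of this circuit, $J_*\pi_0$ is $e^{-m}$ times a translate of one of finitely many fixed bivectors. These are smooth, with compact support in $(\xi,\eta)$.

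Since $\partial_x=(1+\xi^2)\partial_\xi$ and $\partial_y=(1+\eta^2)\partial_\eta$, the $C^r$-norm of this piece in the coordinates $(x,y,t)$ is at most
\[C_r(1+m)^{N_r}e^{-m},\]
for constants $C_r$ and $N_r$. Decompose $J_*\pi_0$ using a partition of unity in $t$ which is invariant under integer shifts. The resulting series converges in every $C^r$-norm. This proves ii).
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We may assume that $M$ is connected. If $n\leq2$, then $\wedge^3L^*=0$ and $L$ is already Dirac. Let $3\leq n\leq5$, and make $L$ generic. If $L$ is even, then it misses $\Lambda_r$ for $r\geq4$, because these strata have codimension at least six. So Proposition \ref{prop:even} applies. From now on $L$ is odd, and we use the notation $S,E,Y,T$ of Section \ref{sec:model}.

\subsection*{Dimension five}
Take $X$ along $S$ as in Lemma \ref{lem:datum}. Let $a$ be the tautological section of $\wedge^2E^*$ over $Y$, and let $W:=\{|a|\leq1\}$. This is a compact three-manifold. Extend $X$ to a vector field on $W$ which is transverse to $\partial W$ and has finitely many zeros.

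In dimension three, a source has index $1$ and a sink has index $-1$. By \S6, we can therefore change $X$ in the interior of each component of $W\setminus S$ so that all its zeros are radial sources or sinks. Remove small open balls around them. We obtain a compact manifold $W'\supset S$ on which $X$ is nowhere zero and transverse to the boundary.

Rescale $X$ by a positive function, so that each boundary component has a collar $N\times[0,b]$, disjoint from $S$, on which $X=\pm\partial_z$. Here $z$ increases towards the boundary. Insert the data of Proposition \ref{prop:plug} in each collar, replacing $(X,g)$ by $(-X,-g)$ where necessary. Put $\chi=1$ and $g=0$ elsewhere. Then $\chi$ has compact support in the interior $Y'$ of $W'$.

Proposition \ref{prop:model} gives a Dirac structure $L'$ on the open set $V:=E|_{Y'}\subset T$, which is split outside the compact set $C:=\operatorname{supp}f$. By Lemma \ref{lem:matching}, we may assume that $L=L'$ on a thin tube $T_\epsilon$ around $S$.

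On $V\setminus S$, both $L$ and $L'$ are sections of the bundle $\Lambda_1$, whose fibre is homotopy equivalent to $\R P^4$ (\S3). Up to homotopy, $V\setminus S$ is obtained from $T_\epsilon\setminus S$ by attaching one $2$-cell for each removed ball. Since $\pi_2(\R P^4)=0$, the two sections are homotopic relative to a neighborhood of $S$. Cut off this homotopy by a function with compact support in $V$ which equals $1$ near $C$. Then $L=L'$ near $C$, and the kernel of $L$ is still a line off $S$. Lemma \ref{lem:extension} completes this case.

\subsection*{Dimension four}
Now $S$ is a union of circles. Call one of them \emph{good} if, for some splitting $K=E\oplus\R\partial_\tau$, the map $i$ is homotopic to $i_X$ with $X$ tangent to the circle.

Suppose that all circles are good. Each component of $Y$ is an annulus or a M\"obius band, with its tautological section $a$. Extend $X$ to a nowhere zero field tangent to the level sets of $|a|$. Let $g=0$, and let $\chi$ be a compactly supported function of $|a|$ which equals $1$ near $S$. Proposition \ref{prop:model} gives a Dirac structure on $V=T$. We conclude as in dimension five, this time with no cells to attach.

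It remains to make the circles good. The manifold of $3$-frames in $\R^4$ is homotopy equivalent to $SO(4)$. So over a circle there are at most two homotopy classes of monomorphisms $K\to TM$, and $\pi_1(SO(4))=\Z/2$ acts transitively on them.

For a unit quaternion $v$, let $\sigma(v)$ be the Lagrangian associated by \S1 with the map $x\mapsto\bar xv$ of $\mathbb H=\R^4$. For $v\neq-1$, its kernel is the line spanned by the square roots of $v$. For $v=-1$, its kernel is $\operatorname{Im}\mathbb H$. For $v=-e^w$ and imaginary $x,w$, the imaginary part of $\bar xv-x$ is $x\times w$, to first order in $w$. Thus $\sigma$ meets $\Lambda_3$ only at $v=-1$, and it does so transversely.

Choose a point on a circle which is not good. Trivialize $TM$ near it so that $K=\operatorname{Im}\mathbb H$. By the interpolation in the proof of Lemma \ref{lem:matching}, we may assume that $L=\sigma\circ h$ on a small ball $B$, for a map $h:B\to S^3$. Here $h^{-1}(-1)=S\cap B$ is an arc, framed by $j$.

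Twist the framing of this arc once, by a loop of rotations of $E$. Also add a small planar circle in $B$, whose framing is the standard one twisted once. Each change adds the generator of $\pi_4(S^3)=\Z/2$ to the framed cobordism class relative to $\partial B$. By the Pontryagin--Thom construction, the two changes together are realized by a homotopy of $h$ with support in the interior of $B$, and hence by a homotopy of $L$.

On the original circle, $i$ is unchanged, while $i_X$ has changed by the generator of $\pi_1(SO(4))$. So this circle is now good. On the new circle, $i$ is constant, and $i_X$ is the frame formed by two of the framing vectors and the tangent vector. With the standard framing, this loop of frames would generate $\pi_1(SO(4))$. With the twisted framing it is contractible. So the new circle is good as well.

\subsection*{Dimension three}
Here $S$ is finite. We need the following filling result.

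\begin{proposition}\label{prop:ball}
Let $B$ be a closed three-ball, and let $\beta$ be a two-form on $B$ with a single zero, which is nondegenerate and interior. There is a nowhere zero pair $(f,\omega)$ on $B$, with $f\geq0$ and with $(f,\omega)=(0,\beta)$ near $\partial B$, such that $L(TB;f,\omega)$ is a Dirac structure.
\end{proposition}
\begin{proof}
Consider the pair (\ref{eq:model}) on $D_2\times\R$, with $X=\partial_\tau$, $\chi=1$ and $g=0$. Let $a(\tau)$ have a single, transverse zero, and equal $\pm1$ for $\pm\tau\geq1$. Then $\omega$ has a single, nondegenerate zero. Change the angular coordinate to $\varphi+\vartheta(\tau)$, where $\vartheta$ is smooth and equals $|\tau|$ for $|\tau|\geq1$. In the new coordinates,
\begin{equation}\label{eq:ends}
(f,\omega)=(p,\pm\dd x\wedge\dd y)\quad\text{for}\quad\pm\tau\geq1.
\end{equation}

On the other hand, consider the solid torus $\R^2\times S^1$ of Proposition \ref{prop:absorption}, with coordinates $(u_1,u_2,t)$. Define $f'$ and $\omega'$ by
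\[J_*\pi_0=f'\,\partial_{u_1}\wedge\partial_{u_2},\qquad \omega':=\iota_{\partial_t+Z_t}(\dd u_1\wedge\dd u_2\wedge\dd t).\]
The form $\omega'$ is nowhere zero. The function $f'$ is nonnegative, vanishes off the image of $J$, and is smooth near $\Delta\times S^1$. If $\delta>0$ denotes the Jacobian of $\Phi_t\circ\iota$, then
\begin{equation}\label{eq:tube}
J^*(f',\omega')=\delta\cdot(p,\dd x\wedge\dd y).
\end{equation}

Embed two disjoint copies of $\R^2\times S^1$ in the interior of $B$, and let $C_\pm$ be the two copies of $\Delta\times S^1$. Join the two half-tubes $J(D_2\times[1,\infty))$ by a thickened arc. Reflecting one of the embeddings if the orientations require it, we obtain a proper embedding
\[D_2\times\R\longrightarrow\operatorname{int}B\setminus(C_+\cup C_-)\]
which, for $\pm\tau\geq1$, is $J(z,|\tau|)$ in the corresponding copy.

By (\ref{eq:ends}) and (\ref{eq:tube}), we can multiply the pair $(f,\omega)$ on the tube by a positive function, so that it agrees with $(f',\pm\omega')$ for $\pm\tau\geq2$. Using $(f',\pm\omega')$ near $C_\pm$, we get a smooth pair $(f,\omega)$ on a neighborhood of the compact set
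\[C:=C_+\cup C_-\cup(D_1\times\R).\]
The function $f\geq0$ is supported in $C$, so it extends by zero to $B$. The form $\omega/f$ is closed where $f\neq0$. The form $\omega$ has exactly one zero, of index $\pm1$, and $f$ is positive there. Replacing $\omega$ by $-\omega$ reverses this index, so we may assume that it equals the index of the zero of $\beta$.

Extend $\omega$ from a neighborhood of $C$ to $B$, with finitely many zeros and with $\omega=\beta$ near $\partial B$. The new zeros have total index zero. The open set $\operatorname{int}B\setminus C$ is connected: it is obtained by removing first two solid tori and then a properly embedded tube, each with connected, collared boundary. So \S6 removes the new zeros. By \S5, the resulting pair defines a Dirac structure.
\end{proof}

Near a point of $S$ we have $L=L(TM;1,\beta)$, where $\beta$ has a nondegenerate zero. Choose a small ball $B$ around this point. As in the proof of Proposition \ref{prop:even}, deform $1$ to a function $f_0\geq0$ which vanishes near $\partial B$ and is positive at the zero of $\beta$. Let $(f,\omega)$ be given by Proposition \ref{prop:ball}.

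The pairs $(f_0,\beta)$ and $(f,\omega)$ differ only on a compact subset of $\operatorname{int}B$. Let $\kappa\geq0$ be positive on this subset and compactly supported in $\operatorname{int}B$. The three linear homotopies
\[(f_0,\beta)\rightsquigarrow(f_0+\kappa,\beta)\rightsquigarrow(f+\kappa,\omega)\rightsquigarrow(f,\omega)\]
pass through nowhere zero pairs. Perform them at every point of $S$, and apply Lemma \ref{lem:extension}. This completes the proof of the Main Theorem. \qed

\section{Real-analytic Dirac structures}\label{sec:analytic}

Let $M$ be as in Theorem \ref{thm:analytic}. By \cite{Grauert}, $M$ has an analytic metric, and smooth sections of analytic bundles over $M$ can be $C^1$-approximated by analytic ones. Let $\mathrm{vol}$ be the volume form.

Odd Lagrangian subbundles correspond to sections of $SO(TM)$. After trivializing $TM$, they correspond to maps $A:M\to SO(3)=\R P^3$, and $\deg L$ is the degree of $A$. Locally,
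\[L=L(TM;f,\iota_X\mathrm{vol}),\qquad f^2+|X|^2=1,\]
where $(f,X)$ is unique up to sign. The vector field $X/f$, defined on $\{f\neq0\}$, is the map $A$ read in an affine chart of $\R P^3$ centred at the identity. Its total index is therefore $\deg L$, up to a universal sign.

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
\emph{Odd analytic Dirac structures have degree zero.} If $f\equiv0$, then $A$ is not surjective and there is nothing to prove. Otherwise $F:=f^2$ is a nonzero analytic function on $M$. Where $f\neq0$, the form $\iota_X\mathrm{vol}/f$ is closed, that is, $X(f)=f\operatorname{div}X$. Hence
\[|X(F)|\leq CF.\]
By compactness and the \L ojasiewicz gradient inequality \cite{Loj}, there are $c>0$ and $\theta<1$ such that $|\nabla F|\geq cF^\theta$ wherever $F$ is small. So, for small $\epsilon>0$, the set $U:=\{F\geq\epsilon\}$ is a compact manifold with boundary, and
\[|X(F)|<|X|\,|\nabla F|\quad\text{on }\partial U.\]
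This says that $X/f$ is nowhere normal to $\partial U$. Along $\partial U$ it is therefore homotopic, through nowhere zero fields, both to the outward normal and to the inward normal. All its zeros lie in $U$, since $F=1$ there. By the Poincar\'e--Hopf theorem in dimension three, its total index equals both the Euler characteristic of $U$ and its negative. Thus $\deg L=0$.

\emph{Odd classes of degree zero are realized.} A map of degree zero between closed, connected, oriented three-manifolds is homotopic to a map which omits a given point \cite{Epstein}. So we may assume that $A$ omits the identity, which means that the kernel of $L$ is a line field $K$. By \S3, $L$ is homotopic to $K\oplus K^\circ$. Approximate $K$ by an analytic line field.

\emph{Even classes are realized.} Even Lagrangian subbundles correspond to line subbundles of $T^*M\oplus\R$, the line spanned by $(\alpha,f)$ giving
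\[\{v+\xi\mid\alpha(v)=0,\ \ f\iota_v\mathrm{vol}=\alpha\wedge\xi\}.\]
So $L$ is given by a nowhere zero section $(\alpha,f)$ of $(T^*M\oplus\R)\otimes\lambda$, for a line bundle $\lambda$ with structure group $\{\pm1\}$. Suppose that $\alpha=\dd h$ for a section $h$ of $\lambda$. Then $L$ is Dirac: \S5 applies with $K=\ker\alpha$ where $\alpha\neq0$, and $L=T^*M$ on the interior of $\{\alpha=0\}$.

The bundle $(T^*M\oplus\R)\otimes\lambda$ is orientable of rank four. The homotopy classes of its nowhere zero sections thus form a torsor over $H^3(M;\Z)=\Z$. Take a Morse section $h$, and a section $f$ which is nonzero at the critical points of $h$. Changing the sign of $f$ at one critical point, inside a small ball, changes the class of $(\dd h,f)$ by $\pm1$. Create a cancelling pair of critical points in a ball where $f\neq0$. This does not change the class, and sign changes at the two new points have opposite effects. By repeating this we reach every class. Finally, approximate $h$ and $f$ by analytic sections.
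\end{proof}

Composing maps $M\to S^3$ with the double cover $S^3\to SO(3)$ gives odd subbundles of every even degree. By the Main Theorem, all of them are homotopic to smooth Dirac structures. Only those of degree zero are homotopic to analytic ones.

\section{Characteristic classes in arbitrary dimension}\label{sec:rational}

\begin{lemma}\label{lem:bubble}
For $d=4j-1$, there is a Dirac structure on $\R^d$ which equals $T^*\R^d$ outside a compact set, and whose class $\ch_d\in H^d_c(\R^d;\Q)$ is nonzero.
\end{lemma}
\begin{proof}
Let $G$ be the Grassmannian of oriented planes in $\R^d$, and let $u\in H^2(G;\Q)$ be the Euler class of the tautological bundle. Then $G$ is a projective quadric of complex dimension $d-2\geq2j-1$, and $\pm u$ is the hyperplane class. So $u^{2j-1}\neq0$.

Send a plane and an angle $\theta\in[0,2\pi]$ to the rotation by $\theta$ in that plane. This defines a map from the suspension $\Sigma G$ to $SO(d)$. After complexification, the rotation acts by $e^{\pm\sqrt{-1}\theta}$ on two line bundles with Chern classes $\pm u$, and trivially on their complement. So its odd Chern character is, up to sign, the suspension of $e^u-e^{-u}$, which is nonzero in degree $d$.

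The rational Hurewicz map of a simply connected suspension is onto. Hence there is a map $S^d\to\Sigma G\to SO(d)$ with $\ch_d\neq0$. View it as a map $A:\R^d\to SO(d)$ which is the identity outside a compact set. Then $L_{-A}$ is even, has kernel of dimension at most two, and equals $T^*\R^d$ outside a compact set. These properties survive smoothing, and $\ch(-A)=\ch(A)$. Apply Proposition \ref{prop:even}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
For $d_j=4j-1\leq n$, let $L_j=L_{-A_j}$ be given by Lemma \ref{lem:bubble}. Regard $A_j$ as a map on $S^{d_j}=\R^{d_j}\cup\{\infty\}$. By Serre's theorem \cite{Serre}, every rational class of odd degree $d$ on a finite complex has a positive multiple which is the pullback of the fundamental class of $S^d$. So there are $m>0$ and smooth maps $\phi_j:M\to S^{d_j}$ with
\[\phi_j^*\ch_{d_j}(A_j)=mc_j.\]
We may assume that $0$ is a regular value of each $\phi_j$, and that the submanifolds $N_j:=\phi_j^{-1}(0)$ are in general position.

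Choose compatible tubular neighborhoods $T_j\cong N_j\times D^{d_j}$, with second coordinate $\phi_j$. Compatible means that near each point there is a local product decomposition
\[M\cong U\times\textstyle\prod_j\R^{d_j},\]
where $j$ runs over the tubes containing the point, the $\phi_j$ are the projections, and the normal discs of $T_j$ lie along the $j$-th factor. As usual, one chooses these decompositions first near the deepest intersections of the $N_j$, and then extends them by the relative tubular neighborhood theorem.

After a homothety, $L_j$ equals $T^*\R^{d_j}$ outside a compact subset of the interior of $D^{d_j}$. In each local decomposition put
\[L:=T^*U\times\textstyle\prod_jL_j.\]
These products are Dirac structures, and they agree on overlaps. Choose a metric for which the normal discs are Euclidean and mutually orthogonal. Then $L=L_{-A}$, where $A$ is the product of the automorphisms $A_j\circ\phi_j$, each acting along its normal discs and extended by the identity. The odd Chern character is additive on products, and $\ch(A_j)$ is concentrated in degree $d_j$. Hence $\ch_{d_j}(L)=mc_j$.
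\end{proof}

\section{Further remarks}\label{sec:further}

\subsection*{The twisted case}
Let $H$ be a closed three-form on $M$. The Main Theorem also holds for $H$-twisted Dirac structures. Twisting changes the Courant tensor of $L$ by the pullback of $H$ under the projection $L\to TM$. In the even case our structures have leaves of dimension at most two, so they are already $H$-twisted.

In the odd case, the three-dimensional leaves lie in a compact subset $C$ of an open set $V$. For $n=3$, the set $V$ is a union of balls, on which $H=\dd B$ for a two-form $B$. For $n=4,5$, it is a plane bundle over a manifold $Y'$, and $H$ is the sum of an exact form $\dd B$ and a form pulled back from $Y'$. The latter vanishes on the leaves, which project to curves. Cut off $B$ away from $C$. Then $L$ is $(H-\dd B)$-twisted, so its gauge transform by $\pm B$ is $H$-twisted. This gauge transform is homotopic to $L$.

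The obstruction in Theorem \ref{thm:analytic} also persists. Twisting adds to $X(f)$ a multiple of $f^2$, so the estimate $|X(F)|\leq CF$ still holds.

\subsection*{The origin of the constructions}
The Poisson disc $\pi_0$ is the simplest case of the compactification of a convex symplectic end by a Poisson structure vanishing on the boundary; see \cite{LTW}, and \cite{CM} for Poisson structures with compact support. The vector field in Proposition \ref{prop:plug} is Wilson's \cite{Wilson}; what we add is the function $\chi$. The idea of realizing a prescribed composition of simple maps by high iterates of one surface diffeomorphism on a small disc comes from Turaev's work on universal dynamics \cite{Turaev}. Wandering discs for surface diffeomorphisms were constructed in \cite{CV,KS}. In our setting approximation is not enough, because (\ref{eq:liouville}) must hold exactly. This is the reason for Lemma \ref{lem:elementary}. The saddles are parabolic so that the disc shrinks only polynomially, while its Poisson structure decays exponentially.

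\subsection*{Dimension six}
Both halves of the proof stop at $n=6$. A generic even subbundle may then have kernel of dimension four, and Poisson structures of rank four cannot in general be multiplied by cut-off functions. For an odd subbundle, the singular locus becomes three-dimensional, and the Euler class of $K$ may obstruct the splitting $K=E\oplus\R$. We do not know whether the Main Theorem holds for $n\geq6$.

\end{document}
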